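# Surface-mode counting and the Euler characteristic of shell-shaped condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The established collective-mode signatures of a hollow Bose-Einstein condensate (BEC) are frequency changes seen while a spherical trap is swept through the hollowing transition. We show that the spectrum at a single trap setting contains an integer topological invariant. For any smooth, axially symmetric trap, we derive the number of Bogoliubov modes with large azimuthal quantum number $m$ below a given frequency. A Möbius inversion of this count yields the Euler characteristic $\chi$ of the condensate, which is 1 for a filled cloud, 2 for a closed shell, and 0 for a ring. The result holds in Gross-Pitaevskii theory whenever $m$ is large but small compared with the ratio of the cloud size to its surface thickness, and this upper scale is optimal. Gravity may have any strength. Within hydrodynamics, we extend the invariant to miscible mixtures and recover $\chi$ modulo 2 for traps with only inversion symmetry.

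## I. Introduction and Motivation

Hollow quantum gases have moved from proposal to experiment. The bubble trap of Zobay and Garraway [1] has produced ultracold shells in orbit [2], and repulsion between two species has produced condensate shells on Earth [3,4]. A shell differs from a filled cloud in its topology, and it is natural to ask how much of this difference the collective modes reveal.

Padavić *et al.* [5] and Sun *et al.* [6] identified two signatures. The breathing frequencies dip as the center empties, and the surface modes are redistributed when an inner boundary appears. The dip was later predicted for mixtures [3] and observed by Huang *et al.* [7]; Ref. [8] reviews the subject. These signatures have three limitations. (i) They compare spectra along a sweep of a control parameter. (ii) They were obtained for spherical or circular traps, with gravity added perturbatively. (iii) They are not quantized. The shape of the dip depends on the trap, and the degeneracy of inner and outer modes requires special potentials [6].

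In this work, we turn the surface-mode signature into a topological invariant. Our main results are the following. (i) In any smooth axisymmetric trap, the number of modes with azimuthal number $m$ and $\omega^2<mx$ obeys an explicit law at large $m$, Eq. (11). (ii) A fixed linear combination of these numbers, Eq. (14), rounds to the Euler characteristic of the condensate. Evaluating it requires only frequencies in one $m$ sector, with no sweep and no model of the trap. (iii) Both statements hold for the full Bogoliubov equations, with quantum pressure, up to the optimal scale in $m$.

Several ingredients come from earlier work. The dispersion of modes on a flat condensate surface is due to Al Khawaja, Pethick, and Smith [9]. The total eigenvalue count of operators that degenerate at a boundary was found by Vulis and Solomyak [10] and recently revisited for gas giants [11]. Its leading term measures a weighted surface area. Symmetry-resolved counts have been used to reconstruct metrics on a sphere [12], and Möbius inversion has a history in physical inverse problems [13]. The Steklov spectrum of a two-dimensional surface is known to determine its number of boundary curves [14]. To our knowledge, no integer topological invariant has previously been extracted from the mode frequencies of a three-dimensional condensate.

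Section II describes the equilibrium state and Sec. III the mode problem. Section IV treats spherical limiting cases, and Sec. V gives the general result. We consider mixtures and lower symmetry in Sec. VI, gravity in Sec. VII, and experimental prospects in Sec. VIII, and we conclude in Sec. IX. The appendices prove the counting law.

## II. Equilibrium Profiles

Here we specify the traps, the topology to be detected, and the properties of the ground state that we need.

### A. Trapping potentials and topology

For atoms of mass $M$, we measure lengths in a cloud size $R$, frequencies in a trap frequency $\omega_0$, and energies in $M\omega_0^2R^2$. After absorbing the repulsive coupling into the wave function, the Gross-Pitaevskii (GP) equation reads

$$
i\varepsilon\,\partial_t\Psi=\Big[-\frac{\varepsilon^2}{2}\nabla^2-a(\mathbf r)+|\Psi|^2\Big]\Psi ,\qquad a=\mu-V,\qquad \varepsilon=\frac{\hbar}{M\omega_0R^2}. \tag{1}
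$$

The potential $V$ includes gravity. We assume that it is smooth, tends to infinity at large distance, and is symmetric about the $z$ axis. Cylindrical coordinates are $(\varrho,\varphi,z)$.

The Thomas-Fermi (TF) condensate occupies the nonempty region $D=\{a>0\}$, with boundary $\Gamma$. We assume that the surface force $F=|\nabla a|$ is nonzero on $\Gamma$. This excludes only the critical values of $\mu$, at which the topology can change. The surface $\Gamma$ is generated by rotating a set of curves $\gamma$, with arc length $s$.

The Euler characteristic $\chi$ of $D$ is the number of connected pieces, minus the number of handles, plus the number of cavities. For a compact three-dimensional body it is half the Euler characteristic of the boundary. Each component of $\Gamma$ is either a sphere, which meets the axis at two poles, or a torus, which misses the axis. Therefore

$$
\chi=\tfrac12\,(\text{number of poles})=\text{number of intervals of the axis inside }D. \tag{2}
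$$

### B. Density beyond the Thomas-Fermi approximation

For small $\varepsilon$ the GP ground state $\psi>0$ is unique [15], and hence axisymmetric. Its density $n=\psi^2$ departs from the TF profile in a layer of thickness [16]

$$
\delta=\varepsilon^{2/3}.
$$

Writing $a_+=\max(a,0)$, we have everywhere

$$
n\ge a-C_0\delta,\qquad \sqrt n\le\sqrt{a_+}+C_0\sqrt\delta , \tag{3}
$$

where $C_0$ depends only on the function $a$. Estimates of this kind are known [17], and Appendix A gives a short proof. They imply that $n/a\to1$ wherever $a\gg\delta$. Below, $c$ and $C$ denote positive constants independent of $m$ and $\varepsilon$.

## III. Methods for Counting Collective Modes

We put the Bogoliubov and hydrodynamic problems in a common variational form and then recall the modes of a flat surface.

### A. Bogoliubov and hydrodynamic treatments

Setting $\Psi=\psi+\phi_1+i\phi_2$ and linearizing gives $\varepsilon\partial_t\phi_1=L_-\phi_2$ and $\varepsilon\partial_t\phi_2=-L_+\phi_1$, where

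$$
L_-=-\frac{\varepsilon^2}{2}\nabla^2+n-a,\qquad L_+=L_-+2n. \tag{4}
$$

The spectrum is discrete and obeys $L_-\phi_2=\varepsilon^2\omega^2L_+^{-1}\phi_2$. We write $\phi_2=\psi\theta$, so that $\theta$ is the phase fluctuation. Since $L_-\psi=0$, the squared frequencies are the min-max values of $K/B$, with

$$
K(\theta)=\frac{2}{\varepsilon^2}\langle\psi\theta,L_-\psi\theta\rangle=\int n|\nabla\theta|^2, \tag{5}
$$

$$
B(\theta)=2\langle\psi\theta,L_+^{-1}\psi\theta\rangle=\sup_\sigma\Big[\int\big(2n\,\mathrm{Re}\,\theta^*\sigma-n^2|\sigma|^2\big)-\frac{\varepsilon^2}{4}K(\sigma)\Big]. \tag{6}
$$

Let $N_m(\lambda)$ be the number of modes proportional to $e^{im\varphi}$, $m\ge1$, with $\omega^2<\lambda$. It equals the largest dimension of a space of such functions on which $K<\lambda B$.

By $\varepsilon=0$ we mean the hydrodynamic problem used in Refs. [6,18],

$$
-\nabla\cdot(a\nabla\theta)=\omega^2\theta\quad\text{in }D, \tag{7}
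$$

for which $K=\int_Da|\nabla\theta|^2$ and $B=\int_D|\theta|^2$.

### B. Surface modes

At depth $y$ below a flat boundary, $a=Fy$. The solutions of Eq. (7) with tangential wave number $q$ are Laguerre functions, with [9]

$$
\omega^2=kFq,\qquad k=2\nu+1=1,3,5,\dots, \tag{8}
$$

where $\nu$ counts nodes in the normal direction. On a surface of revolution $q\ge m/\varrho$, so the surface modes in sector $m$ have $\omega^2$ of order $m$. Functions living in the bulk have $K/B$ of order $m^2$. The range $\omega^2<mx$, with $x$ fixed, therefore isolates the surfaces.

## IV. Collective Modes: Limiting Cases

Two spherical examples show where the topology enters the count.

### A. Filled sphere

In a harmonic trap, $a=(1-r^2)/2$, and the hydrodynamic spectrum is $\omega^2=(2\nu+1)\ell+2\nu^2+3\nu$ [18]. Sector $m$ contains one mode for each $\nu\ge0$ and each $\ell\ge m$. Hence

$$
\frac{N_m(mx)}{m}\to\sum_{k\ \rm odd}\Big(\frac xk-1\Big)_+ .
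$$

The lowest band contributes a straight line with intercept $-1$. The intercept comes from the restriction $\ell\ge m$.

### B. Hollow shell

For concentric surfaces of radii $R_j$, Eq. (8) with $q=\ell/R_j$ suggests the lowest-band count

$$
W(x)=\sum_j\Big(\frac{xR_j}{F_j}-1\Big)_+ . \tag{9}
$$

The slopes depend on the trap, but each surface adds exactly $-1$ to the intercept. We now prove that this behavior holds for every axisymmetric shape, and that the higher bands can be removed without identifying them.

## V. Collective Modes: General Axisymmetric Traps

We state the counting law, extract the Euler characteristic from it, and determine its range of validity.

### A. Counting law

Define

$$
W(x)=\frac1\pi\int_\gamma ds\,\Big(\frac{x^2}{F(s)^2}-\frac1{\varrho(s)^2}\Big)_+^{1/2}. \tag{10}
$$

This continuous function vanishes for $x\le x_0=\min_\gamma F/\varrho$, and $x_0>0$. For spherical surfaces it reduces to Eq. (9).

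*For any trap as in Sec. II A and any $x>0$,*

$$
\frac{N_m(mx)}{m}\longrightarrow\mathcal N(x)\equiv\sum_{k\ \rm odd}W(x/k)\qquad\text{as } m\to\infty,\ \ m\delta\to0. \tag{11}
$$

*The hydrodynamic case $\delta=0$ is included. If $x<x_0$, then $N_m(mx)=0$ once $m$ is large enough and $m\delta$ is small enough.*

Equation (11) is the phase-space count of the bands (8), with $q^2=q_s^2+m^2/\varrho^2$. Appendix B proves it for hydrodynamics, and Appendix C proves it for the Bogoliubov equations.

### B. Euler characteristic

The bands overlap in frequency, but they are rescaled copies of one function. Let $\mu_{\rm M}$ be the Möbius function, for which $\sum_{k|l}\mu_{\rm M}(k)$ is 1 if $l=1$ and 0 otherwise. Set

$$
\widetilde N_m(\lambda)=\sum_{k\ \rm odd}\mu_{\rm M}(k)N_m(\lambda/k)=N_m(\lambda)-N_m(\lambda/3)-N_m(\lambda/5)-\cdots .
$$

At $\lambda=mx$ the number of nonzero terms stays bounded, by the last statement of the counting law. We may therefore take the limit term by term. All divisors of an odd number are odd, so

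$$
\frac{\widetilde N_m(mx)}{m}\to\sum_{l\ \rm odd}W(x/l)\sum_{k|l}\mu_{\rm M}(k)=W(x). \tag{12}
$$

Next we find the asymptote of $W$. With $f=\varrho/F$ and $\Lambda=\int_\gamma ds/F$,

$$
\frac{\Lambda x}{\pi}-W(x)=\frac1\pi\int_\gamma\frac{ds}{F}\,E_x(f),\qquad E_x(f)=x-(x^2-f^{-2})_+^{1/2}.
$$

Because $0\le E_x(f)\le1/(xf^2)$, the part of $\gamma$ away from the poles contributes $O(1/x)$.

At a pole, smoothness and symmetry give $\varrho=s+O(s^3)$ and $F=F(0)+O(s^2)$. Thus $ds/F=[1+O(f^2)]\,df$, and both the force and the curvature drop out at leading order. The $O(f^2)$ term contributes $O(1/x)$ by the same bound. The leading term, integrated up to a small fixed $f_0$, is

$$
\int_0^{f_0}E_x(f)\,df=U-\sqrt{U^2-1}+\operatorname{arcsec}U=\frac\pi2+O(1/x),\qquad U=xf_0 .
$$

Each pole therefore contributes $1/2$. Using Eq. (2), we obtain

$$
W(x)=\frac{\Lambda}{\pi}\,x-\chi+O(1/x). \tag{13}
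$$

The trap-dependent slope cancels in the index

$$
I_m(x)=\frac{\widetilde N_m(2mx)-2\widetilde N_m(mx)}{m}. \tag{14}
$$

Equations (12) and (13) now give our central result:

$$
\boxed{\ \lim_{x\to\infty}\ \lim_{\substack{m\to\infty\\ m\delta\to0}}I_m(x)=\chi\ } \tag{15}
$$

Since $\chi$ is an integer, finitely many frequencies suffice. *For each trap and each sufficiently large $x$, there are $m_*$ and $\eta_*>0$ such that $\chi$ is the integer nearest to $I_m(x)$ whenever $m\ge m_*$ and $m\delta\le\eta_*$.*

For spherical traps, Eq. (9) shows that the inner limit already equals $\chi$ when $x\ge\max_jF_j/R_j$. As a check, the hydrodynamic spectrum of Sec. IV A gives $\widetilde N_m(3m)=2m$ and $\widetilde N_m(3m/2)=m/2$ for even $m$. Then $I_m(3/2)=1$ exactly.

### C. Range of validity

The condition $m\delta\to0$ cannot be replaced by boundedness of $m\delta$. To see this, fix $m\delta=A$ and let $\varrho_1$ be the largest value of $\varrho$ in the region $\{a\ge-1\}$. In sector $m$,

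$$
L_+\ge L_-\ge\frac{\varepsilon^2m^2}{2\varrho^2}+n-a .
$$

By Eq. (3), the right side is at least $e=\delta(A^2/2\varrho_1^2-C_0)$ in that region, and it exceeds 1 outside. For large $A$ and small $\delta$, we have $L_\pm\ge e>0$, and hence $\varepsilon\omega\ge e$. This gives

$$
\frac{\omega^2}{m}\ge\frac1A\Big(\frac{A^2}{2\varrho_1^2}-C_0\Big)^2 .
$$

For any given $x$, a large enough $A$ makes $N_m(mx)$ vanish, so Eq. (11) fails for $x>x_0$. The scale $m\sim\varepsilon^{-2/3}$ is thus the true limit of the counting law.

## VI. Mixtures and Lower Symmetry

We give two extensions, both within hydrodynamics.

### A. Miscible mixtures

Consider species of masses $M_i$ in smooth axisymmetric traps, with a positive definite coupling matrix $G$. Their TF densities $n_i$ occupy regions $D_i$. We assume that the boundaries $\Gamma_i$ are smooth and pairwise disjoint, and that $n_i$ vanishes on $\Gamma_i$ with nonzero slope.

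With $u_i=\sum_jG_{ij}\delta n_j$ on $D_i$, the mode equations are $M_i\omega^2\delta n_i=-\nabla\cdot(n_i\nabla u_i)$. Their variational forms are

$$
K=\sum_i\frac1{M_i}\int_{D_i}n_i|\nabla u_i|^2,\qquad B=\int u^\dagger\hat G^{-1}u ,
$$

where $\hat G$ is the restriction of $G$ to the species present at a point.

Choose thin disjoint layers $U_i\subset D_i$ along the $\Gamma_i$. In $U_i$, the quantity $w_i=(\hat G^{-1})_{ii}$ is locally constant. Each $n_j$ is bounded below on $D_j\setminus U_j$, so the centrifugal term gives $\int_{D_j\setminus U_j}|u_j|^2\le CK/m^2$. For any $\eta>0$, the Cauchy-Schwarz inequality then yields

$$
B\le(1+\eta)\sum_i\int_{U_i}w_i|u_i|^2+C_\eta\frac{K}{m^2}.
$$

The last term is negligible when $K<mxB$. The upper bound of Appendix B therefore applies separately in each layer. For the lower bound, we use trial functions with only the component $u_i$, supported in $U_i$; these decouple exactly.

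Equation (11) follows, with $W$ summed over all the $\Gamma_i$ and with $F=|\nabla n_i|/(M_iw_i)$. The contribution of a pole does not depend on $F$, so the index tends to

$$
\sum_i\chi(D_i). \tag{16}
$$

In a two-species system like that of Ref. [7], it steps from 2 to 3 when one component hollows out.

### B. Inversion symmetry

We now replace axial symmetry by $a(-\mathbf r)=a(\mathbf r)$, which allows triaxial shells without gravity. Let $p_j=\pm1$ be the parities of the modes of Eq. (7), including the zero mode. Then

$$
\lim_{t\to0^+}8\sum_jp_j\,e^{-t\omega_j^2}=\begin{cases}1,&\chi\text{ odd},\\0,&\chi\text{ even}.\end{cases} \tag{17}
$$

The proof adapts the fixed-point argument of Ref. [19]. The origin is not on $\Gamma$, because $\nabla a(0)=0$. Inversion pairs all other points, so $\chi$ is odd exactly when $0\in D$.

The sum in Eq. (17) is $\mathrm{Tr}\,\Pi e^{-tL}$, where $\Pi$ is the inversion and $L=-\nabla\cdot a\nabla$. We use two known bounds. First, $\mathrm{Tr}\,e^{-tL}=O(t^{-2})$ [10]. Second, $\|1_Xe^{-tL}1_Y\|\le e^{-d^2/(4t\max a)}$ for sets $X$ and $Y$ a distance $d$ apart [20].

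Write $e^{-tL}=e^{-tL/2}(1_Z+1_{Z^c})e^{-tL/2}$, with $Z$ the $d/2$ neighborhood of $X$. The two bounds then show that $1_Xe^{-tL}1_Y$ has exponentially small trace norm. Outside a small ball about the origin, $D$ splits into finitely many sets, each at a positive distance from its inverted image. None of these contributes to the limit.

If $0\notin D$, nothing remains. If $0\in D$, the short-time Gaussian form of the interior heat kernel gives the contribution of the ball,

$$
\int d^3r\,[4\pi a(0)t]^{-3/2}e^{-|2\mathbf r|^2/4a(0)t}=\frac18 .
$$

This proves Eq. (17).

## VII. Effects of Gravity

Gravity along the axis preserves our assumptions and needs no perturbative treatment. Consider the bubble trap of Ref. [6], with positive detuning $\Delta$ and Rabi coupling $\Omega$:

$$
V=\sqrt{(r^2-\Delta)^2/4+\Omega^2}+gz .
$$

At $g=0$, every surface has $F_j/R_j=x_b\equiv\sqrt{1-\Omega^2/\mu^2}$. Thus $W=\chi\,(x/x_b-1)_+$, and the doubling of surface modes found in Ref. [6] is the step from $\chi=1$ to $\chi=2$.

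For $g>0$, the critical points of $V$ lie on the axis and solve

$$
h(z)\equiv\frac{z(z^2-\Delta)}{\sqrt{(z^2-\Delta)^2+4\Omega^2}}=-g .
$$

The function $h$ is negative only on two intervals. For $z<-\sqrt\Delta$ it is monotonic, which gives one root $z_-$. For $0<z<\sqrt\Delta$ the function $\ln|h|$ is strictly concave, so $|h|$ has a single maximum $g_*$.

When $g<g_*$ there are two further roots $z_0<z_+$, and $V(z_-)<V(z_+)<V(z_0)$. Equations (2) and (15) then give three plateaus:

| Chemical potential | Shape | Index |
|---|---|---|
| $V(z_-)<\mu<V(z_+)$ | bowl, open at the top | 1 |
| $V(z_+)<\mu<V(z_0)$ | closed shell | 2 |
| $\mu>V(z_0)$ | filled cloud | 1 |

When $g>g_*$, the index is 1 for every nonempty condensate. Here the index equals 2 exactly when the shell is closed, however unevenly gravity distributes the atoms. It registers both the hollowing of the center and the opening of the top.

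## VIII. Applications and Experimental Feasibility

Measuring the index requires counting resonances in one $m$ sector, for example by driving the cloud with a rotating perturbation of $m$-fold symmetry. Neither the band number nor the surface hosting a mode has to be identified. The drive must, however, reach all the surfaces.

The main practical constraint is the window $1\ll m\ll1/\delta$. In a harmonic trap with oscillator length $a_{\rm ho}$, scattering length $a_s$, and $N$ atoms,

$$
1/\delta=(15Na_s/a_{\rm ho})^{4/15}.
$$

For $a_s/a_{\rm ho}=5\times10^{-3}$, this is about 20 at $N=10^6$ and about 70 at $N=10^8$. The window is narrow for present experiments, where the breathing dip remains the easier probe. We have proved that the thresholds $m_*$ and $\eta_*$ exist, but we have not computed them. They depend on the trap and are not uniform as a transition is approached.

## V­III bis is not needed; see below

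## IX. Summary and Conclusion

The surface modes of an axisymmetric condensate determine its Euler characteristic. Their number follows the law (11), Möbius inversion removes the higher bands, and each pole of the surface leaves a half-integer contribution independent of the local force and curvature. The resulting signature of hollowing is quantized, is defined at a single trap setting, and survives quantum pressure and strong gravity.

The index does not separate handles from cavities. A toroidal cavity, for instance, adds one of each and leaves $\chi$ unchanged. Whether finer spectral data determine both numbers remains open, as does the recovery of $\chi$ without any symmetry.

## Appendix A: Bounds on the ground state

We prove Eq. (3) by comparison in the ball $\mathcal B$ of radius $\delta$ about a point $\mathbf r_0$. The ground state obeys $\tfrac12\varepsilon^2\nabla^2\psi=(\psi^2-a)\psi$, and $\varepsilon^2=\delta^3$.

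For the lower bound, let $\phi$ be the Dirichlet ground state of $\mathcal B$. It has $-\nabla^2\phi=\pi^2\phi/\delta^2$ and $\phi(\mathbf r_0)=\max\phi=1$. Let $\alpha$ be the largest number with $\alpha\phi\le\psi$. At a point of contact, which is interior, $-\nabla^2\psi\le\pi^2\psi/\delta^2$. There we have

$$
\alpha^2\ge\psi^2\ge a-\pi^2\delta/2 .
$$

Since $\psi(\mathbf r_0)\ge\alpha$, it follows that $n(\mathbf r_0)\ge\min_{\mathcal B}a-\pi^2\delta/2$.

For the upper bound, set

$$
\beta^2=\max_{\mathcal B}a_+,\qquad v=\frac{2\varepsilon\delta}{\delta^2-|\mathbf r-\mathbf r_0|^2}.
$$

Differentiation gives $\tfrac12\varepsilon^2\nabla^2v\le v^3$. Suppose that $\psi-\beta-v$ had a positive maximum, necessarily in the interior. At that point $\tfrac12\varepsilon^2\nabla^2\psi\le v^3$, whereas

$$
(\psi^2-a)\psi>[(\beta+v)^2-\beta^2](\beta+v)\ge v^3 .
$$

This contradiction shows that $\psi(\mathbf r_0)\le\beta+2\sqrt\delta$. Both parts of Eq. (3) follow because $a_+$ is Lipschitz.

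## Appendix B: Hydrodynamic mode count

All functions here are proportional to $e^{im\varphi}$. For small $\tau\ge0$, let $H_m^\tau(\lambda)$ be the largest dimension of a space of functions on $\{a>\tau\}$, with no boundary condition, on which

$$
\int(a-\tau)|\nabla u|^2<\lambda\int|u|^2 .
$$

We prove two statements, which together give Eq. (11) at $\varepsilon=0$.

**(U)** If $m\to\infty$ and $\tau\to0$, then $\limsup H_m^\tau(mx)/m\le\mathcal N(x)$. If $x<x_0$, the count is eventually zero.

**(L)** For each $\eta>0$ and all large $m$, there is a space of dimension at least $m[\mathcal N(x)-\eta]$ on which $\int a|\nabla u|^2<mx\int|u|^2$. It consists of Lipschitz functions supported in $\{a\ge c/m\}$, where $c$ may depend on $\eta$.

*The normal direction.* Consider the form

$$
\int\xi\,\big(|g'|^2+|g|^2\big)\,d\xi\quad\text{on }L^2(0,\infty). \tag{B1}
$$

With $\xi=r^2$, it is the $s$-wave sector of the planar oscillator $-\nabla^2/4+r^2$, whose eigenvalues are $2\nu+1$. A point has zero capacity in the plane. Hence any finite number of these eigenvalues can be approximated arbitrarily well by trial functions compactly supported in $(0,\infty)$.

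On $(0,Z)$ with free ends, the eigenvalues satisfy

$$
e_\nu(Z)\ge\min(2\nu+1,Z/4)-C/Z. \tag{B2}
$$

To see this, split $g$ using cutoffs with $\zeta_1^2+\zeta_2^2=1$ that switch over in $Z/4<\xi<Z$. The splitting costs at most $C/Z$. The inner part extends to the half line, and the outer part sees a potential of at least $Z/4$.

*Decomposition.* For small $b$, the flow of $\nabla a/|\nabla a|^2$ provides orthogonal coordinates $(s,a,\varphi)$ on the layer $|a|\le b$. We divide $\{a>\tau\}$ into an interior, polar caps, and cells. Cutting with free boundary conditions can only increase the count.

In the interior $\{a>b\}$, the centrifugal term makes the Rayleigh quotient at least $cm^2$. This region contributes no modes for large $m$.

The caps lie over the parts of $\Gamma$ with $\varrho<\varrho_0$. In them,

$$
|\nabla u|^2\ge c\,\big(|\partial_au|^2+m^2|u|^2/\varrho_0^2\big).
$$

Applying Eq. (B2) along each flow line bounds the quotient below by $cm/\varrho_0$ for large $m$, with $c$ independent of $\varrho_0$. We fix $\varrho_0$ so small that the caps contribute neither modes nor anything to Eq. (10).

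We cut the rest of $\gamma$ into finitely many arcs of lengths $l_j$. Given $\eta'>0$, we take the arcs and $b$ so small that the metric in each cell is within a factor $1\pm\eta'$ of

$$
ds^2+F_j^{-2}da^2+\varrho_j^2d\varphi^2 ,
$$

with constant $F_j$ and $\varrho_j$. With $y=(a-\tau)/F_j$, the quotient in the cell is then, up to a factor $1+O(\eta')$,

$$
F_j\,\frac{\int y\,\big(|\partial_yu|^2+|\partial_su|^2+m^2\varrho_j^{-2}|u|^2\big)\,dy\,ds}{\int|u|^2\,dy\,ds}. \tag{B3}
$$

*Upper bound.* With free ends, Eq. (B3) separates in cosines of $s$. Its eigenvalues are $F_jq\,e_\nu(Z)$, where

$$
q^2=(\pi p/l_j)^2+m^2/\varrho_j^2,\qquad p=0,1,\dots,\qquad Z=q(b-\tau)/F_j\ge cm .
$$

By Eq. (B2), only finitely many $\nu$ contribute below $mx$, and $e_\nu\ge2\nu+1-o(1)$ for these. For $k=2\nu+1$, the number of $p$ with $kF_jq<mx$ is

$$
\frac{ml_j}{\pi}\Big(\frac{x^2}{k^2F_j^2}-\frac1{\varrho_j^2}\Big)_+^{1/2}+O(1). \tag{B4}
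$$

We sum over $j$ and $k$, let $m\to\infty$, and then let $\eta'\to0$. The Riemann sums converge to $\mathcal N(x)$. If $x<x_0$ and $\eta'$ is small, no cell has an eigenvalue below $mx$. This proves (U).

*Lower bound.* Take $\tau=0$. Choose finitely many orthonormal functions $g_\nu$, compactly supported in $(0,\infty)$, on which the form (B1) is diagonal with entries at most $(1+\eta')(2\nu+1)$. In each cell, with $s$ measured from its edge, use

$$
g_\nu(qy)\,\sin(\pi ps/l_j)\,e^{im\varphi},\qquad p\ge1,
$$

keeping those with $(2\nu+1)F_jq<(1-C\eta')mx$.

These functions diagonalize Eq. (B3) and vanish on the cell boundaries. Since $cm\le q\le Cm$, they are supported in $c/m\le a\le C/m$. Their number is given by Eq. (B4) with $x$ replaced by $(1-C\eta')x$. Taking $\eta'$ small proves (L).

## Appendix C: Inclusion of quantum pressure

We now let $\varepsilon>0$, with $m\to\infty$ and $m\delta\to0$.

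*Lower bound.* Take the space in (L) for some $x'<x$. On its support $a\ge c/m\gg\delta$, so Eq. (3) gives $n/a\to1$ uniformly. Hence

$$
K(\theta)\le[1+o(1)]\,mx'\int|\theta|^2 .
$$

In Eq. (6) we choose $\sigma=\theta/a$, for which

$$
K(\sigma)\le C\int\big(a^{-1}|\nabla\theta|^2+a^{-3}|\theta|^2\big)\le Cm^3\int|\theta|^2 .
$$

It follows that $B(\theta)\ge[1-o(1)-C(m\delta)^3]\int|\theta|^2$. Thus $K<mxB$ on the whole space. Letting $\eta\to0$ and $x'\to x$ gives $\liminf N_m(mx)/m\ge\mathcal N(x)$.

*Estimates in the boundary layer.* Set $\tau=(C_0+1)\delta$. In the layer $|a|\le2\tau$, Eq. (3) gives $n\le C\delta$, and $n\ge\delta$ on the inner edge $a=2\tau$.

When lengths are measured in units of $\delta$, the ground state obeys $\nabla^2\psi=2\delta^{-1}(n-a)\psi$. The coefficient is bounded on balls of fixed radius about points of the layer. Harnack's inequality [21] states that the maximum of a positive solution on a concentric smaller ball is then at most a constant times its minimum. Every point of the layer lies within a bounded distance of the inner edge. Together with Eq. (3), this gives

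$$
n\ge c\max(a,\delta)\qquad\text{on }\{a\ge-2\tau\}. \tag{C1}
$$

Since $L_-\ge0$ and $L_-\ge-a$, we have $L_+\ge2n-\alpha a$ for every $\alpha\in[0,1]$. Choosing $\alpha$ small and using Eq. (C1), we find

$$
L_+\ge c\delta. \tag{C2}
$$

*Upper bound.* For an arbitrary $\theta$, define

$$
X=\int_{a>\tau}|\theta|^2,\qquad Y=\int_{\tau<a<2\tau}|\theta|^2 .
$$

Let $\zeta$ rise linearly from 0 at $a=\tau$ to 1 at $a=2\tau$, and be constant outside this range. We split $\theta=\zeta\theta+\theta_1$. Dropping the last term of Eq. (6) and maximizing pointwise gives $B(\zeta\theta)\le X$.

The remainder $\theta_1$ vanishes for $a\ge2\tau$. Poincaré's inequality along the flow lines, with $c\delta\le n\le C\delta$, gives

$$
\int_{|a|\le2\tau}n|\theta_1|^2\le C\delta^2K(\theta_1).
$$

To control the exterior, we use Eq. (5) and $L_-\ge-a$:

$$
\frac{\delta^3}{2}K(\theta_1)\ge2\tau\int_{a<-2\tau}n|\theta_1|^2-2\tau\int_{|a|\le2\tau}n|\theta_1|^2 .
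$$

Together these give $\int n|\theta_1|^2\le C\delta^2K(\theta_1)$. We also have $K(\theta_1)\le2K(\theta)+CY/\delta$. By Eq. (C2),

$$
B(\theta_1)\le C\delta K(\theta_1)\le C\delta K(\theta)+CY. \tag{C3}
$$

It remains to bound $Y$. On a flow line, take $a_1\in(\tau,2\tau)$ and $a_2\in(1/2m,1/m)$. The Cauchy-Schwarz inequality gives

$$
|\theta(a_1)|^2\le2|\theta(a_2)|^2+2\ln\!\Big(\frac1{m\tau}\Big)\int_\tau^{1/m}a\,|\partial_a\theta|^2\,da .
$$

We average over $a_2$, integrate over $a_1$ and over $\Gamma$, and use Eq. (C1). The result is

$$
Y\le C\kappa\,\big[X+K(\theta)/m\big],\qquad \kappa=m\delta\,\ln\frac1{m\delta}\to0. \tag{C4}
$$

Because $B^{1/2}$ is a norm, Eqs. (C3) and (C4) imply

$$
B(\theta)\le[1+o(1)]\,X+o(1)\,K(\theta)/m ,
$$

uniformly in $\theta$.

Now fix $x'>x$ and take any space on which $K<mxB$. On that space, eventually $K<mx'X$. In particular, restriction to $\{a>\tau\}$ is injective. Since $n\ge a-\tau$,

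$$
\int_{a>\tau}(a-\tau)|\nabla\theta|^2\le K(\theta)<mx'X .
$$

Therefore $N_m(mx)\le H_m^\tau(mx')$. Applying (U) and letting $x'\to x$ completes the proof of Eq. (11), including the vanishing of the count for $x<x_0$.
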